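# Non-semisimple level–rank duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level–rank duality identifies the degree zero parts of the fusion categories of $\mathfrak{sl}_n$ and $\mathfrak{sl}_m$ at a root of unity $q$, where $q^2$ has order $\ell=n+m$. We show that this is the case $s=1$ of a duality with $n+m=s\ell$. To every partition $\mu$ of $n$ with $s$ parts, all less than $\ell$, we attach a braided tensor category $\mathcal V_\mu$. It is the abelian envelope of a quotient of the category of tilting modules of $U_q(\mathfrak{gl}_n)$, and it is semisimple only for $s=1$. Complementing $\mu$ in the $s\times\ell$ rectangle gives a braid-reversing equivalence of degree zero parts, which acts on projective objects by the Mullineux involution.

## 1. Introduction

### 1.1. Known results

Let $\mathcal C(\widehat{\mathfrak{sl}}_n)_m^0$ be the category of degree zero integrable highest weight $\widehat{\mathfrak{sl}}_n$-modules of level $m$. Ostrik and Sun [OS, Theorem 5.1] constructed a braid-reversing equivalence
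$$\mathcal C(\widehat{\mathfrak{sl}}_n)_m^0\simeq \mathcal C(\widehat{\mathfrak{sl}}_m)_n^0.\tag{1}$$
This is a categorical form of I. Frenkel's level–rank duality. A closely related skein-theoretic duality is due to Blanchet [Bl]. A symplectic analogue was later proved in [ORS]. Creutzig, Gannon and Yang [CGY, §3.3] extended the form of the duality given in [OS, Remark 5.3] to Galois conjugate categories. All these results concern semisimple categories. In type A they require $n+m=\ell$, where $\ell$ is the order of $q^2$.

In terms of quantum groups, the categories in (1) are quotients of categories of tilting modules by the maximal tensor ideal. Under restrictions on $\ell$, Coulembier, Etingof and Ostrik [CEO] showed that the prime tensor ideals correspond to nilpotent orbits. They constructed an abelian envelope of the quotient when the orbit is distinguished. In type A only the regular orbit is distinguished, and it gives the fusion category. Ostrik and Utiralova [OU, §1.3] expect such categories to exist for all orbits.

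We construct these envelopes for all orbits in type A, and also for $n\ge\ell$. We then extend (1) to all of them.

### 1.2. Notation

Fix $q\in\mathbb C^\times$ such that $q^2$ has finite order $\ell\ge2$. Let $\mathcal T_n$ be the category of tilting modules of Lusztig's quantum group $U_q(\mathfrak{gl}_n)$. Its indecomposable objects $T(\lambda)=T_n(\lambda)$ are labelled by weights $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$. It is $\mathbb Z$-graded by $\sum\lambda_i$. It is a ribbon category, and the vector representation $V=V_n$ satisfies
$$c_{V,V}-c_{V,V}^{-1}=q-q^{-1},\qquad \theta_V=q^n,\qquad \dim V=\frac{q^n-q^{-n}}{q-q^{-1}}.\tag{2}$$

Every weight can be written uniquely as $[\alpha,\beta]=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)$, where $\alpha,\beta$ are partitions and the zeros may be absent.

Put $B(\lambda)=\{\lambda_i+n-i:1\le i\le n\}$. A *window* is a set of $\ell$ consecutive integers. Define $\sigma(\lambda)=(\sigma_1,\sigma_2,\dots)$ by
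$$\sigma_1+\dots+\sigma_k=\text{the largest number of elements of }B(\lambda)\text{ covered by }k\text{ windows}.$$
This is a partition of $n$, by Greene's theorem [G] for the order $b\prec b'\iff b'-b\ge\ell$.

Call a partition $\mu=(\mu_1\ge\dots\ge\mu_s>0)$ of $n\geq 1$ *small* if $\mu_1<\ell$. For such $\mu$ define a partition $\kappa_\mu$ and a module $P_\mu$ by
$$B(\kappa_\mu)=B_\mu:=\{(i-1)\ell+j:1\le i\le s,\ 0\le j<\mu_i\},\qquad P_\mu=T_n(\kappa_\mu).$$
Let $\mathcal I_\mu$ be the largest tensor ideal of morphisms in $\mathcal T_n$ that does not contain $\mathrm{id}_{P_\mu}$; it exists by §3. Let $a_n\in\operatorname{End}(V^{\otimes n})$ be the $q$-antisymmetrizer, that is, the composite $V^{\otimes n}\to\det\to V^{\otimes n}$.

For a $\mathbb Z$-graded braided category $\mathcal C$, let $\mathcal C^\dagger$ be the same monoidal category with the braiding
$$c^\dagger_{X,Y}=(-1)^{\deg X\deg Y}c_{Y,X}^{-1}.$$
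In degree zero this is the reversed braiding. Finally, $M$ denotes the Mullineux involution on $\ell$-regular partitions.

### 1.3. New results

**Theorem A.** *Let $\mu$ be a small partition of $n$.*

1. *The category $\mathcal T_n/\mathcal I_\mu$ has an abelian envelope $\mathcal V_\mu$. It is a $\mathbb Z$-graded braided tensor category with enough projectives. Its indecomposable projectives are the $T(\lambda)$ with $\sigma(\lambda)=\mu$. Its degree zero part $\mathcal V_\mu^0$ is the abelian envelope of the degree zero part of $\mathcal T_n/\mathcal I_\mu$.*
2. *Each of $\mathcal V_\mu$ and $\mathcal V_\mu^0$ is semisimple if and only if $\mu=(n)$. In that case $\mathcal V_\mu$ is the semisimplification of $\mathcal T_n$. At the other extreme, $\mathcal V_{(1^n)}$ is the category $\operatorname{Rep}U_q(\mathfrak{gl}_n)$ of all finite-dimensional weight modules.*
3. *The map $\mu\mapsto\mathcal I_\mu$ is a bijection from the small partitions of $n$ to the prime tensor ideals of $\mathcal T_n$ not containing $a_n$. For $n<\ell$ these are all the prime tensor ideals.*

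**Theorem B (level–rank duality).** *Let $\mu$ be a small partition of $n$ with $s$ parts. Put*
$$m=s\ell-n,\qquad \mu^c=(\ell-\mu_s,\dots,\ell-\mu_1)\vdash m.$$

1. *There is a braided tensor equivalence $\mathcal D:\mathcal V_\mu\to\mathcal V_{\mu^c}^\dagger$ that preserves degrees and sends $V_n$ to $V_m$. It restricts to a braid-reversing equivalence*
$$\mathcal V_\mu^0\simeq\mathcal V_{\mu^c}^0.$$
2. *On indecomposable projectives, $\mathcal D\,T_n([\alpha,\beta])\cong T_m([M\alpha,M\beta])$.*
3. *If $\nu$ is a small partition of any size and some braided equivalence $\mathcal V_\mu\to\mathcal V_\nu^\dagger$ sends $V$ to $V$, then $\nu=\mu^c$.*

**The case $s=1$ is (1).** Take $\ell=n+m$ and $q=e^{\pi i/\ell}$. Then $\mathcal V_{(n)}^0\simeq\mathcal C(\widehat{\mathfrak{sl}}_n)^0_m$ by [F]. Partitions in the $n\times m$ rectangle are $\ell$-cores, so $M$ transposes them. For such a partition $\lambda$ of size $kn$, the functor $\mathcal D$ therefore sends $T_n(\lambda)\otimes\det^{-k}$ to $T_m(\lambda^t)\otimes T_m((n))^{\otimes-k}$. This is the bijection $\tau$ of [OS]. Composing with charge conjugation gives the normalization used there.

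**The cases $s\ge2$ are not semisimple.** For example, $\mu=(1^n)$ gives
$$\operatorname{Rep}U_q(\mathfrak{gl}_n)\simeq\mathcal V^\dagger_{((\ell-1)^n)}.$$
So the whole representation category has a level–rank dual, of rank $n(\ell-1)$. For $\ell=4$, the orbit $(2,1)$ of $\mathfrak{gl}_3$ is dual to the orbit $(3,2)$ of $\mathfrak{gl}_5$, and $T_3(2,1,-7)$ corresponds to $T_5(2,1,-2,-2,-3)$.

Theorem B also extends the level–rank symmetry of fusion coefficients. The map $[\alpha,\beta]\mapsto[M\alpha,M\beta]$ is a bijection $\sigma^{-1}(\mu)\to\sigma^{-1}(\mu^c)$. For $\lambda,\lambda',\lambda''\in\sigma^{-1}(\mu)$, it preserves the multiplicity of $T(\lambda'')$ as a summand of $T(\lambda)\otimes T(\lambda')$.

### 1.4. Method

We identify $\mathcal I_\mu$ with the kernel of a functor to a semisimple category. From this we deduce that $P_\mu$ becomes a simple projective object in an abelian envelope. The envelope is then determined by the HOMFLY skein category and the core $\kappa_\mu$, and the duality follows from $\kappa_\mu^t=\kappa_{\mu^c}$.

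Several ideas come from earlier work. Levi restriction and the use of a nilpotent radical to control prime ideals appear in [CEO]. The deformed trace in Lemma 5.1 follows [HW]. The symmetry of the skein relation is classical; see [Bl].

## 2. Conventions and quoted results

A *pseudo-tensor category* is a $\mathbb C$-linear Karoubian rigid monoidal category with finite-dimensional Hom spaces and $\operatorname{End}(\mathbf 1)=\mathbb C$. It is a *tensor category* if it is abelian and its objects have finite length. An *abelian envelope* is a faithful linear monoidal functor to a tensor category through which every other such functor factors, essentially uniquely, by an exact monoidal functor.

We write $\langle X\rangle$ for the thick ideal of all summands of objects $X\otimes Z$. In a braided category, the tensor ideal $(f)$ generated by a morphism $f$ consists of the composites $b\circ(f\otimes\mathrm{id}_Z)\circ a$. A proper tensor ideal $\mathcal I$ is *prime* if $f,g\notin\mathcal I$ implies $f\otimes g\notin\mathcal I$. We write $X\in\mathcal I$ for $\mathrm{id}_X\in\mathcal I$. The dominance order is $\unlhd$, and $\chi_\lambda$ is the Weyl character.

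**(K1) Tilting modules** [D, AP, HW]. The category $\mathcal T_n$ consists of the summands of sums of tensor products of exterior powers of $V$ and $\det^{-1}$. One has
$$\operatorname{ch}T(\nu)=\chi_\nu+\sum_{\lambda\lhd\nu}d_{\lambda\nu}\chi_\lambda,$$
and $d_{\lambda\nu}\ne0$ only if $B(\lambda)$ and $B(\nu)$ have the same multiset of residues modulo $\ell$ (*linkage*). If $n<\ell$, then $T(\lambda)$ has nonzero quantum dimension exactly when $B(\lambda)$ lies in a window. Every finite-dimensional module is a quotient of a tilting module.

Objects and morphisms of $\mathcal T_n$ lift to the ribbon category of tilting modules over $\mathbb C[[h]]$ with parameter $qe^h$. Hom spaces there are free and commute with reduction modulo $h$.

**(K2) Schur–Weyl duality** [DPS, D, Br1]. The Hecke algebra $H_r$, with generators $g_i$ acting by the braiding, surjects onto $E_r=\operatorname{End}(V^{\otimes r})$. Its primitive idempotents $e_\alpha$ are labelled, up to conjugacy, by the $\ell$-regular partitions $\alpha\vdash r$. The image of $e_\alpha$ on $V^{\otimes r}$ is $T_n(\alpha)$ if $\alpha$ has at most $n$ rows, and is zero otherwise. The automorphism $g_i\mapsto-g_i^{-1}$ sends $e_\alpha$ to a conjugate of $e_{M\alpha}$. If $\alpha$ is an $\ell$-core, then $M\alpha=\alpha^t$.

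**(K3) Empty runners** [JM]. Let $\ell'>\ell$. Define $\lambda^+$ by applying $a\ell+j\mapsto a\ell'+j$, for $0\le j<\ell$, to $B(\lambda)$. Then $d_{\lambda\nu}$ for order $\ell$ equals $d_{\lambda^+\nu^+}$ for order $\ell'$.

In [JM] this is stated for decomposition numbers of $q$-Schur algebras. These equal the $d_{\lambda\nu}$ for partitions by [D, §4.2]. Twisting by powers of $\det^\ell$ and $\det^{\ell'}$ gives the statement for all weights.

**(K4) Cells.** If $q$ has odd prime order $\ell>n$, then $\sigma(\lambda)=\sigma(\nu)$ implies $\langle T(\lambda)\rangle=\langle T(\nu)\rangle$.

This combines Ostrik's description of thick ideals by canonical right cells [O, LX] with Shi's description of the cells in type A [S]; see [Ha] for an account. The chain partition used there is $\sigma(\lambda)^t$ by [G]. Passing from $\mathfrak{sl}_n$ to $\mathfrak{gl}_n$ only introduces powers of $\det$.

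**(K5) Gradings.** The algebra $E_r$ has a $\mathbb Z$-grading with graded Cartan matrix
$$c_{\alpha\beta}(v)=\sum_\lambda d_{\lambda\alpha}(v)\,d_{\lambda\beta}(v).$$
Here $\lambda$ runs over the partitions of $r$ with at most $n$ rows, and $\alpha,\beta$ over the $\ell$-regular ones among them. Moreover $d_{\alpha\alpha}(v)=1$, $d_{\lambda\alpha}(v)\in v\mathbb N[v]$ for $\lambda\ne\alpha$, and $\deg d_{\lambda\alpha}(v)\le\binom n2$.

Indeed, $E_r$ is the quotient of $H_r$ by a cell ideal of the Murphy basis [Hä]. The graded cellular basis of [HM] has the same cell ideals, which gives the formula. By [BK], the graded decomposition numbers $d_{\lambda\alpha}(v)$ are the coefficients of the canonical basis of Fock space. These are antispherical Kazhdan–Lusztig polynomials for the affine Weyl group of $\mathfrak{sl}_n$ [GW, VV]. Their degrees are at most the length of the longest element of $S_n$ [CEO, §4].

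**(K6) Envelopes** [BEO, §2], [C, Corollary 4.4.4]; see also [N, §1]. A morphism $f$ is *split* if $f=fwf$ for some $w$. An object $Q$ of a braided pseudo-tensor category $\mathcal A$ is *splitting* if $\mathrm{id}_Q\otimes f$ is split for every $f$.

(a) Suppose that every nonzero morphism stays nonzero after tensoring with some splitting object. Suppose also that each indecomposable splitting object has nonzero morphisms to or from only finitely many others. Then $\mathcal A$ has an abelian envelope $\mathcal V$ with enough projectives. The projectives are the splitting objects $Q$, and $\operatorname{Hom}_{\mathcal A}(Q,X)=\operatorname{Hom}_{\mathcal V}(Q,X)$ for all $X\in\mathcal A$.

(b) A faithful linear monoidal functor $\Phi$ from a pseudo-tensor category to a tensor category is an abelian envelope if two conditions hold. First, every object is a quotient of some $\Phi X$. Second, for every $a:\Phi X\to\Phi Y$ there is $p:X'\to X$ such that $\Phi p$ is an epimorphism and $a\circ\Phi p$ is in the image of $\Phi$.

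**(K7) The skein category** [Br2]. Let $\mathcal O$ be the additive Karoubi envelope of the category of framed oriented tangles modulo the relations (2). It is a ribbon pseudo-tensor category generated by an object $\uparrow$ and its dual $\downarrow$. An object satisfying (2) in a ribbon pseudo-tensor category determines a ribbon functor from $\mathcal O$. One has $\operatorname{End}(\uparrow^r)=H_r$. The quotient of $\operatorname{End}(\uparrow^a\downarrow^b)$ by the morphisms factoring through sums of shorter words is $H_a\otimes H_b^{\mathrm{op}}$.

## 3. Thick ideals

Let $\mu$ be a small partition of $n$. If $b\in B_\mu$ and $b\ge\ell$, then $b-\ell\in B_\mu$. So $\kappa_\mu$ is an $\ell$-core, and $B_\mu$ is the unique set of nonnegative integers of least sum with its multiset of residues. A weight $\lambda\unlhd\kappa_\mu$ is a partition of the same size. Linkage therefore gives $\operatorname{ch}P_\mu=\chi_{\kappa_\mu}$, and hence $\operatorname{End}(P_\mu)=\mathbb C$.

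It follows that the sum of all tensor ideals not containing $P_\mu$ does not contain $P_\mu$. Thus $\mathcal I_\mu$ exists, and
$$f\notin\mathcal I_\mu\iff\mathrm{id}_{P_\mu}\in(f).\tag{3}$$

The residue $j-1$ occurs $\mu^t_j$ times in $B_\mu$. So a union of $k$ subsets of $B_\mu$, each having pairwise distinct residues, has size at most
$$\sum_j\min(k,\mu_j^t)=\mu_1+\dots+\mu_k.\tag{4}$$
The windows $[(i-1)\ell,i\ell)$ for $i\le k$ attain this bound. Hence $\sigma(\kappa_\mu)=\mu$.

Consider the quantum Levi subgroup $L$ of type $\mathfrak{gl}_{\mu_s}\oplus\dots\oplus\mathfrak{gl}_{\mu_1}$. Exterior powers of $V$ restrict to sums of outer products of exterior powers. So tilting modules restrict to tilting modules. Let $\mathcal S_\mu$ be the semisimplification of the category of tilting $L$-modules. It is a semisimple $\mathbb Z^s$-graded tensor category, whose simple objects are the indecomposables of nonzero quantum dimension. Restriction gives a monoidal functor
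$$F_\mu:\mathcal T_n\to\mathcal S_\mu.$$

**Lemma 3.1.** *Let $\mu,\nu$ be small partitions of $n$. Then $F_\mu(P_\mu)\ne0$. If $F_\mu(P_\nu)\ne0$, then $\mu\unlhd\nu$.*

*Proof.* The weight $\kappa_\mu$ is constant on each block of $L$. So the $\mathbb Z^s$-homogeneous summand of $P_\mu|_L$ containing the highest weight is one-dimensional. It is invertible, hence nonzero in $\mathcal S_\mu$.

For the second claim let $D=\prod(x_a-x_b)$, the product being over $a<b$ in different blocks of $L$. Laplace expansion of the Weyl numerator gives
$$D\cdot\chi_{\kappa_\nu}=\sum\pm\chi_{B_s}\cdots\chi_{B_1}.$$
The sum is over decompositions $B_\nu=\bigsqcup B_i$ with $|B_i|=\mu_i$, and $\chi_{B_i}$ is the Weyl character of $\mathfrak{gl}_{\mu_i}$ whose weight has $B$-set $B_i$.

Map this identity to the Grothendieck ring of $\mathcal S_\mu$. The lexicographically highest homogeneous component of $D$ is a product of determinants, which is a unit. So $D$ is not a zero divisor there. If $B_i$ has two congruent elements, then by linkage $\chi_{B_i}$ is a combination of characters of indecomposable tilting modules with the same property. These have quantum dimension zero by (K1), so $\chi_{B_i}$ maps to zero.

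Thus $F_\mu(P_\nu)\ne0$ forces a decomposition in which every $B_i$ has distinct residues. By (4) applied to $\nu$, we get $\mu\unlhd\nu$. ∎

The next proposition holds for all $\ell\geq 2$. We need this generality because $n+m=s\ell$ with $s\ge2$ forces $\max(n,m)\ge\ell$.

**Proposition 3.2.**

(a) *If $\sigma(\lambda)=\sigma(\nu)$, then $\langle T(\lambda)\rangle=\langle T(\nu)\rangle$.*

(b) *If $T(\lambda)\in\langle T(\nu)\rangle$, then $\sigma(\lambda)\unlhd\sigma(\nu)$.*

*Proof.* First let $q$ have odd prime order $\ell>n$. Then (a) is (K4), and all partitions of $n$ are small. In (b) put $\mu=\sigma(\lambda)$. By (a), $P_\mu\in\langle P_{\sigma(\nu)}\rangle$. Lemma 3.1 then gives $F_\mu(P_{\sigma(\nu)})\ne0$ and $\mu\unlhd\sigma(\nu)$.

In general, choose $q'$ of odd prime order $\ell'>\max(n,\ell)$, and mark the corresponding objects with a prime. The map in (K3) preserves and reflects the order $\prec$, so $\sigma'(\lambda^+)=\sigma(\lambda)$. It suffices to prove
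$$T(\lambda)\in\langle T(\nu)\rangle\iff T'(\lambda^+)\in\langle T'(\nu^+)\rangle.\tag{5}$$

Identify the complexified character ring with $K=\bigwedge^n\mathbb C[x^{\pm1}]$ by $\chi_\lambda\mapsto\bigwedge_ix^{\lambda_i+n-i}$. Put $z=x^\ell$. Let $\mathfrak g=\mathfrak{gl}_\ell[z^{\pm1}]$ be the Lie algebra of $\mathbb C[z^{\pm1}]$-linear endomorphisms of $\mathbb C[x^{\pm1}]$, with basis $E_{ij}z^a$ for $0\le i,j<\ell$ and $a\in\mathbb Z$. It acts on $K$. For $k\in\mathbb Z$, the element $x^k\in\mathfrak g$ acts as multiplication by the $k$-th power sum. By linkage, each $[T(\lambda)]$ is an eigenvector for all the $E_{ii}$.

The elements $E_{ii}$ and $x^k$ generate $\mathfrak g$. Indeed, the weight components of the $x^k$ with $\ell\nmid k$ are all the $E_{ij}z^a$ with $i\ne j$, and the $x^{a\ell}$ span the centre. So the span of a thick ideal is $\mathfrak g$-stable. Conversely, the power sums generate the character ring, so multiplication by any character is given by an element of $U(\mathfrak g)$. We conclude:

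> $T(\lambda)\in\langle T(\nu)\rangle$ if and only if $[T(\lambda)]$ has nonzero coefficient, in the tilting basis, in some element of $U(\mathfrak g)[T(\nu)]$.

Let $\iota:K\to K'$ send $\chi_\lambda$ to $\chi_{\lambda^+}$. It is equivariant for the corner embedding $\mathfrak g\subset\mathfrak g'$. By (K3) and linkage, $\iota[T(\lambda)]=[T'(\lambda^+)]$. The image $\iota K$ is a sum of weight spaces. The weight projection $\pi:K'\to\iota K$ fixes or kills each element of the tilting basis.

Write $\mathfrak g'=\mathfrak n\oplus\mathfrak g\oplus\mathfrak b$, where $\mathfrak n$ is spanned by the $E_{ij}z^a$ with $i\ge\ell>j$, and $\mathfrak b$ by those with $j\ge\ell$. Then $\mathfrak b\,\iota K=0$ and $\pi(\mathfrak nK')=0$. By the PBW theorem, $\pi(U(\mathfrak g')\iota w)=\iota(U(\mathfrak g)w)$ for all $w\in K$. With the criterion above, this proves (5). ∎

Let $\mathcal M_n\subset\mathcal T_n$ be the full subcategory of summands of sums of tensor words in $V$ and $V^*$.

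**Corollary 3.3.** *Let $\mu$ be small and $T([\alpha,\beta])\in\langle P_\mu\rangle$. Then $\alpha$ and $\beta$ are $\ell$-regular. In particular $\langle P_\mu\rangle\subset\mathcal M_n$.*

*Proof.* By definition, $\sigma(\lambda)$ is small exactly when $\lambda$ does not have $\ell$ equal entries. By Proposition 3.2(b) this holds for $\lambda=[\alpha,\beta]$. So $\alpha,\beta$ are $\ell$-regular, and $T(\alpha)\otimes T(\beta)^*\in\mathcal M_n$ by (K2). This module has highest weight $\lambda$, so $T(\lambda)$ is a summand of it. ∎

## 4. Prime ideals

**Lemma 4.1.** *Let $\mathcal I$ be a prime tensor ideal of $\mathcal T_n$, let $g\in E_r\setminus\mathcal I$, and put $N=n^2$. Then the two-sided ideal $\mathfrak a$ of $E=E_{rN}$ generated by $g\otimes\mathrm{id}$ contains a primitive idempotent that is not in $\mathcal I$.*

*Proof.* By (K5), the basic algebra of $E$ is graded in degrees $0,\dots,n(n-1)$, and its degree zero part is semisimple. Hence $(\operatorname{rad}E)^N=0$.

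The element $g^{\otimes N}$ is not in $\mathcal I$. It is a product of $N$ elements $\mathrm{id}\otimes g\otimes\mathrm{id}$, each conjugate to $g\otimes\mathrm{id}$ by a braiding. So $\mathfrak a\not\subset\operatorname{rad}E+(\mathcal I\cap E)$. Therefore $E/\operatorname{rad}E$ has a simple factor onto which $\mathfrak a$ surjects and in which $\mathcal I\cap E$ maps to zero.

Let $e\in E$ be a primitive idempotent belonging to this factor. Then $e\notin\mathcal I$. Also $e\mathfrak ae$ contains a unit of the local ring $eEe$, so $e\in\mathfrak a$. ∎

**Proposition 4.2.** *Let $\mathcal I$ be a prime tensor ideal of $\mathcal T_n$. Suppose that $\mu$ is minimal in dominance order among the small partitions with $P_\mu\notin\mathcal I$. Then $\mathcal I=\mathcal I_\mu$.*

*Proof.* By definition $\mathcal I\subset\mathcal I_\mu$. Let $f\notin\mathcal I$. By (3), we must show that $\mathrm{id}_{P_\mu}\in(f)$.

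The morphism $f\otimes\mathrm{id}_{P_\mu}$ is not in $\mathcal I$, and it belongs to $\mathcal M_n$ by Corollary 3.3. So $(f)\setminus\mathcal I$ contains a morphism between two tensor words in $V,V^*$, necessarily of the same degree. Braiding and duality adjunctions preserve membership in every tensor ideal. They turn this morphism into an element of some $E_r$. By Lemma 4.1, $(f)$ contains an object $Y\notin\mathcal I$.

Since $\mathcal I$ is prime, $Y\otimes P_\mu$ has a summand $T(\lambda)\notin\mathcal I$. By Proposition 3.2, $\sigma(\lambda)\unlhd\mu$ and $P_{\sigma(\lambda)}\notin\mathcal I$. Minimality gives $\sigma(\lambda)=\mu$. Hence $P_\mu\in\langle T(\lambda)\rangle\subset\langle Y\rangle$, as required. ∎

**Corollary 4.3.** *$\mathcal I_\mu=\ker F_\mu$. In particular, $\mathcal I_\mu$ is prime.*

*Proof.* The kernel of a linear monoidal functor to a tensor category is prime. Apply Lemma 3.1 and Proposition 4.2. ∎

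**Proof of Theorem A(3).** The ideals $\mathcal I_\mu$ are prime, and they are pairwise distinct by Lemma 3.1 and Corollary 4.3.

Consider the $L$-summand $W=V_{\mu_s}^{\otimes\mu_s}\otimes\dots\otimes V_{\mu_1}^{\otimes\mu_1}$ of $V^{\otimes n}$. The component $W\to W$ of $a_n$ is a nonzero multiple of $a_{\mu_s}\otimes\dots\otimes a_{\mu_1}$. Since all $\mu_i<\ell$, this is a nonzero multiple of an idempotent with invertible image. So $a_n\notin\mathcal I_\mu$. Likewise, if $n<\ell$, then $a_n$ lies in no proper tensor ideal.

Conversely, let $\mathcal I$ be prime with $a_n\notin\mathcal I$. Lemma 4.1 gives a primitive idempotent $e\notin\mathcal I$ in the ideal generated by $a_n\otimes\mathrm{id}$ in some $E_r$. By (K2), its image is $T(\alpha)$ for an $\ell$-regular partition $\alpha$. The element $a_n\otimes\mathrm{id}$ kills the $H_r$-submodule $V_{n-1}^{\otimes r}\subset V_n^{\otimes r}$, and hence so does $e$. By (K2), $\alpha$ has exactly $n$ nonzero rows. So the weight $\alpha$ does not have $\ell$ equal entries, and $\sigma(\alpha)$ is small. By Proposition 3.2(a), $P_{\sigma(\alpha)}\notin\mathcal I$. Thus a minimal $\mu$ as in Proposition 4.2 exists, and $\mathcal I=\mathcal I_\mu$. ∎

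## 5. The abelian envelope

Fix a small partition $\mu$. Put $P=P_\mu$ and $\mathcal A=\mathcal A_\mu=\mathcal T_n/\mathcal I_\mu$. This is a braided pseudo-tensor category. By Corollary 4.3, $F_\mu$ induces a faithful monoidal functor $F:\mathcal A\to\mathcal S_\mu$.

**Lemma 5.1.** *In $\mathcal A$ there are no nonzero morphisms, in either direction, between $P$ and an indecomposable object not isomorphic to $P$.*

*Proof.* Let $f:X\to Y$ be a morphism of $\mathcal T_n$ outside $\mathcal I_\mu$. By (3), $\mathrm{id}_P=b(f\otimes\mathrm{id}_Z)a$ for some $a:P\to X\otimes Z$ and $b:Y\otimes Z\to P$. Lift all these data to $\mathbb C[[h]]$ by (K1), and mark the lifts with tildes. Let $\tilde g:\tilde Y\to\tilde X$ be the partial trace of $\tilde a\tilde b$ over $\tilde Z$. Since $\operatorname{End}(\tilde P)=\mathbb C[[h]]$, cyclicity of the trace gives
$$\operatorname{tr}(\tilde g\tilde f)=\operatorname{tr}(\tilde f\tilde g)=\operatorname{tr}\big(\tilde b(\tilde f\otimes\mathrm{id})\tilde a\big)=u\dim\tilde P,\qquad u\in1+h\mathbb C[[h]].$$
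By the quantum Weyl dimension formula, $\dim\tilde P$ is a nonzero element of the domain $\mathbb C[[h]]$.

If $X=P$, then $\tilde g\tilde f$ is a scalar, so it equals $u$. Reducing modulo $h$ shows that $f$ is a split monomorphism. If $Y=P$, the same argument shows that $f$ is a split epimorphism. The lemma follows. ∎

**Lemma 5.2.** *Let $Q\in\langle P\rangle$, and let $g:Q\to Y$ and $f:X\to Y$ be morphisms in $\mathcal A$. If $F(g)$ factors through $F(f)$, then $g$ factors through $f$.*

*Proof.* First let $Q=P$. Write $X=P^{\oplus a}\oplus X'$ and $Y=P^{\oplus b}\oplus Y'$, where $X'$ and $Y'$ have no summand $P$. By Lemma 5.1, $f$ is the direct sum of a scalar matrix $f_0$ and a morphism $X'\to Y'$, and $g$ is a vector in $\mathbb C^b$. If this vector is not in the image of $f_0$, there is $u:Y\to P$ with $uf=0$ and $ug=\mathrm{id}_P$. The hypothesis then gives $F(\mathrm{id}_P)=0$, a contradiction.

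The case $Q=P\otimes Z$ follows from the adjunction $\operatorname{Hom}(P\otimes Z,-)\cong\operatorname{Hom}(P,-\otimes Z^*)$, which is compatible with $F$. The statement then passes to summands. ∎

**Proposition 5.3.** *The splitting objects of $\mathcal A$ are exactly the objects of $\langle P\rangle$, and the hypotheses of* (K6)(a) *hold.*

*Proof.* Let $Q\in\langle P\rangle$ and $f:X\to Y$. We look for $w:Q\otimes Y\to Q\otimes X$ with
$$(\mathrm{id}_Q\otimes f)\,w\,(\mathrm{id}_Q\otimes f)=\mathrm{id}_Q\otimes f.\tag{6}$$
By adjunction, (6) is solvable exactly when the morphism $Q\to Q\otimes Y\otimes X^*$ adjoint to $\mathrm{id}_Q\otimes f$ factors through
$$\mathrm{id}_Q\otimes f\otimes f^*:Q\otimes X\otimes Y^*\to Q\otimes Y\otimes X^*.$$
Such a factorization exists after applying $F$, because every morphism in $\mathcal S_\mu$ is split. By Lemma 5.2 it exists in $\mathcal A$. So $Q$ is splitting.

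Conversely, let $Q$ be splitting, and consider $p=\mathrm{id}_Q\otimes\mathrm{ev}:Q\otimes P^*\otimes P\to Q$. Then $p=pwp$ for some $w$, and $F(p)$ is an epimorphism. Since $F$ is faithful, $pw=\mathrm{id}_Q$. Thus
$$Q\text{ is a summand of }Q\otimes P^*\otimes P,\tag{7}$$
and $Q\in\langle P\rangle$.

Since $\mathcal I_\mu$ is prime, $f\ne0$ implies $\mathrm{id}_P\otimes f\ne0$.

It remains to check the finiteness condition. Let $Q,Q_1,\dots,Q_t\in\langle P\rangle$, with the $Q_i$ indecomposable, pairwise non-isomorphic, and $\operatorname{Hom}(Q_i,Q)\ne0$. Put $U=\bigoplus Q_i$. The right $\operatorname{End}(U)$-module $\operatorname{Hom}(U,Q)$ has length at least $t$.

To a submodule $W$ attach the subobject $I(W)=\sum_{g\in W}\operatorname{im}F(g)$ of $F(Q)$. Apply Lemma 5.2 to the morphism $U^{\oplus\dim W}\to Q$ given by a basis of $W$. Since $\mathcal S_\mu$ is semisimple, we get
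$$W=\{g:U\to Q\mid\operatorname{im}F(g)\subset I(W)\}.$$
So $W\mapsto I(W)$ is strictly increasing, and $t$ is at most the length of $F(Q)$. Morphisms in the other direction are handled by taking duals, since thick ideals are closed under duality. ∎

**Proof of Theorem A(1) and (2).** By (K6)(a), $\mathcal A$ has an abelian envelope $\mathcal V_\mu$ whose projectives form $\langle P\rangle$. By (3), a module $T(\lambda)$ is nonzero in $\mathcal A$ exactly when $P\in\langle T(\lambda)\rangle$. So the indecomposable projectives are the $T(\lambda)$ with $\langle T(\lambda)\rangle=\langle P\rangle$. By Proposition 3.2 this condition means $\sigma(\lambda)=\mu$.

Every object of $\mathcal V_\mu$ has a projective presentation, and the tensor product is exact. So the grading and the braiding extend uniquely from the projectives to $\mathcal V_\mu$. The hexagon identities hold because they can be checked after composing with epimorphisms from projectives. The extended braiding agrees with that of $\mathcal A$, since morphisms from projectives to objects of $\mathcal A$ lie in $\mathcal A$. The same fact verifies (K6)(b) for the degree zero parts. This proves (1).

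A tensor category is semisimple exactly when its unit is projective. For $\mathcal V_\mu$ and $\mathcal V_\mu^0$ this means $\mu=\sigma(0)$. Since $\sigma(0)_1=\min(n,\ell)$ and $\mu$ is small, this is equivalent to $\mu=(n)$. In that case $P=\mathbf 1$, so $\mathcal I_\mu$ is the ideal of negligible morphisms.

For $\mu=(1^n)$, the functor $F_\mu$ is restriction to the torus, which is faithful. So $\mathcal I_\mu=0$. By (K1) and (K6)(b), the envelope is $\operatorname{Rep}U_q(\mathfrak{gl}_n)$. ∎

## 6. Proof of Theorem B

**Step 1: the two cores.** We have $B_\mu\subset[0,s\ell)$ and $s\ell=n+m$. So $\kappa_\mu$ fits in the $n\times m$ rectangle. The $m$-element set $B(\kappa_\mu^t)$ is obtained by taking the complement of $B_\mu$ in $[0,s\ell)$ and applying $b\mapsto s\ell-1-b$. The result is
$$\{(s-i)\ell+j:1\le i\le s,\ 0\le j<\ell-\mu_i\}=B_{\mu^c}.$$
Hence $M\kappa_\mu=\kappa_\mu^t=\kappa_{\mu^c}$.

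**Step 2: two functors from one skein category.** Put $\eta=q^{n+m}=\pm1$. The braided category $\mathcal T_m^\dagger$ has the ribbon twist $\theta^\dagger_X=\eta^{\deg X}\theta_X^{-1}$. For $V_m$ we get $c^\dagger-(c^\dagger)^{-1}=q-q^{-1}$ and $\theta^\dagger=q^n$. Taking a partial trace of the first relation gives the third relation in (2). So (K7) provides braided functors
$$\Psi:\mathcal O\to\mathcal T_n,\qquad\Psi':\mathcal O\to\mathcal T_m^\dagger,$$
which send $\uparrow$ to $V_n$ and $V_m$. On $H_r$, the functor $\Psi'$ is the usual action precomposed with $g_i\mapsto-g_i^{-1}$.

Braiding and duality identify the Hom space between two words of equal degree with an endomorphism algebra of a tensor power. So both functors are full by (K2). Idempotents lift along surjections of finite-dimensional algebras, so the essential images are $\mathcal M_n$ and $\mathcal M_m$.

Let $R_\alpha\in\mathcal O$ be the image of $e_\alpha$, and put $R=R_{\kappa_\mu}$. By (K2) and Step 1,
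$$\Psi R\cong P_\mu,\qquad\Psi'R\cong P_{\mu^c}.$$

**Step 3: the kernels agree.** We claim that, for every morphism $f$ of $\mathcal O$,
$$\Psi f\notin\mathcal I_\mu\iff\mathrm{id}_R\in(f).\tag{8}$$
The implication from right to left is clear. Conversely, let $\Psi f\notin\mathcal I_\mu$. By primeness, $\Psi f\otimes\mathrm{id}_{P_\mu}\notin\mathcal I_\mu$. By (3), $\mathrm{id}_{P_\mu}$ factors through $\Psi f\otimes\mathrm{id}_{P_\mu\otimes Z}$ for some $Z$. The object $P_\mu\otimes Z$ is in the essential image of $\Psi$ by Corollary 3.3. By fullness, $(f)$ contains an endomorphism of $R$ that maps to $\mathrm{id}_{P_\mu}$. It is invertible because $\operatorname{End}(R)$ is local. This proves (8).

The same argument applies to $\Psi'$ and $\mathcal I_{\mu^c}$. Therefore
$$\Psi^{-1}(\mathcal I_\mu)=(\Psi')^{-1}(\mathcal I_{\mu^c}).$$
Let $\overline{\mathcal O}$ be the quotient of $\mathcal O$ by this ideal. It embeds fully faithfully in $\mathcal A_\mu$ and in $\mathcal A_{\mu^c}^\dagger$. By Corollary 3.3, each image contains all the projectives. By (7), each embedding identifies the thick ideal $\langle R\rangle\subset\overline{\mathcal O}$ with the category of projectives.

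**Step 4: proof of (1).** Both $\overline{\mathcal O}\to\mathcal V_\mu$ and $\overline{\mathcal O}\to\mathcal V_{\mu^c}^\dagger$ satisfy (K6)(b): take $p$ to be an epimorphism from a projective. So both are abelian envelopes of $\overline{\mathcal O}$. The universal property gives a tensor equivalence $\mathcal D$ with $\mathcal D\Psi\cong\Psi'$ as monoidal functors. It respects degrees and braidings on projectives, and hence everywhere.

**Step 5: proof of (2).** Let $\alpha\vdash a$ and $\beta\vdash b$ be $\ell$-regular. The idempotent defining $R_\alpha\otimes R_\beta^*$ has primitive image in $H_a\otimes H_b^{\mathrm{op}}$. By (K7),
$$R_\alpha\otimes R_\beta^*\cong R_{\alpha,\beta}\oplus W,$$
where $W$ is a summand of a sum of words of length less than $a+b$, and $R_{\alpha,\beta}$ is indecomposable and is not such a summand. The object $R_{\alpha,\beta}$ determines $a+b$, $a-b$ and the conjugacy class of that primitive idempotent. So the $R_{\alpha,\beta}$ are pairwise non-isomorphic.

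Suppose $\alpha$ and $\beta$ have at most $n$ rows in total. Then $T_n([\alpha,\beta])$ is a summand of $T_n(\alpha)\otimes T_n(\beta)^*$. It is not a summand of $\Psi W$, because all weights $\lambda$ of $\Psi W$ satisfy $\sum|\lambda_i|<a+b$. Since $\Psi$ is full, $\Psi R_{\alpha,\beta}$ is indecomposable or zero. Hence
$$\Psi R_{\alpha,\beta}\cong T_n([\alpha,\beta]).$$
In the same way, $\Psi'R_{M\gamma,M\delta}\cong T_m([\gamma,\delta])$ whenever $\gamma,\delta$ are $\ell$-regular with at most $m$ rows in total.

Now let $T_n([\alpha,\beta])$ be an indecomposable projective of $\mathcal V_\mu$, and let $T_m([\gamma,\delta])$ be its image under $\mathcal D$. All four partitions are $\ell$-regular by Corollary 3.3. By Step 3, the two modules correspond to the same nonzero object of $\langle R\rangle\subset\overline{\mathcal O}$. This object is isomorphic to both $R_{\alpha,\beta}$ and $R_{M\gamma,M\delta}$. These have local endomorphism rings in $\mathcal O$, so they are already isomorphic in $\mathcal O$. Thus $\gamma=M\alpha$ and $\delta=M\beta$.

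**Step 6: proof of (3).** Composing with $\mathcal D^{-1}$ gives a braided equivalence $\mathcal V_{\mu^c}^\dagger\to\mathcal V_\nu^\dagger$ that sends $V$ to $V$. So the kernel of the action of $H_r$ on $V^{\otimes r}$ is the same in both categories, for every $r$. By Theorem A(3), the largest $r$ for which the antisymmetrizer of $H_r$ acts nontrivially is $m$ in the first category and $|\nu|$ in the second. So $|\nu|=m$. The idempotents $e_{\kappa_\nu}$ and $e_{\kappa_{\mu^c}}$ act nontrivially in both categories. By Lemma 3.1 and Corollary 4.3, $\mu^c\unlhd\nu\unlhd\mu^c$. ∎

## References

[AP] H. H. Andersen, J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. 169 (1995).

[BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023).

[BK] J. Brundan, A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. 222 (2009).

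[Bl] C. Blanchet, *Hecke algebras, modular categories and 3-manifolds quantum invariants*, Topology 39 (2000).

[Br1] J. Brundan, *Modular branching rules and the Mullineux map for Hecke algebras of type A*, Proc. London Math. Soc. 77 (1998).

[Br2] J. Brundan, *Representations of the oriented skein category*, arXiv:1712.08953.

[C] K. Coulembier, *Additive Grothendieck pretopologies and presentations of tensor categories*, Appl. Categ. Structures 31 (2023).

[CEO] K. Coulembier, P. Etingof, V. Ostrik, *Tensor ideals of abelian type and quantum groups*, arXiv:2511.08859.

[CGY] T. Creutzig, T. Gannon, J. Yang, *Classification and VOA reconstruction of braided fusion categories of type $\mathfrak{sl}_N$*, arXiv:2611.41450.

[D] S. Donkin, *The q-Schur Algebra*, Cambridge University Press, 1998.

[DPS] J. Du, B. Parshall, L. Scott, *Quantum Weyl reciprocity and tilting modules*, Comm. Math. Phys. 195 (1998).

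[F] M. Finkelberg, *An equivalence of fusion categories*, Geom. Funct. Anal. 6 (1996); erratum, 23 (2013).

[G] C. Greene, *Some partitions associated with a partially ordered set*, J. Combin. Theory Ser. A 20 (1976).

[GW] F. Goodman, H. Wenzl, *Crystal bases of quantum affine algebras and affine Kazhdan–Lusztig polynomials*, Int. Math. Res. Not. (1999).

[Ha] W. Hardesty, *On support varieties and the Humphreys conjecture in type A*, Adv. Math. 329 (2018).

[Hä] M. Härterich, *Murphy bases of generalized Temperley–Lieb algebras*, Arch. Math. 72 (1999).

[HM] J. Hu, A. Mathas, *Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type A*, Adv. Math. 225 (2010).

[HW] T. Heidersdorf, H. Wenzl, *Generalized negligible morphisms and their tensor ideals*, Selecta Math. 28 (2022).

[JM] G. James, A. Mathas, *Equating decomposition numbers for different primes*, J. Algebra 258 (2002).

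[LX] G. Lusztig, N. Xi, *Canonical left cells in affine Weyl groups*, Adv. Math. 72 (1988).

[N] J. Newton, *Higher Verlinde categories of reductive groups*, arXiv:2601.11084.

[O] V. Ostrik, *Tensor ideals in the category of tilting modules*, Transform. Groups 2 (1997).

[ORS] V. Ostrik, E. Rowell, M. Sun, *Symplectic level-rank duality via tensor categories*, J. Lie Theory 30 (2020).

[OS] V. Ostrik, M. Sun, *Level-rank duality via tensor categories*, Comm. Math. Phys. 326 (2014).

[OU] V. Ostrik, A. Utiralova, *A non-semisimple Witt class*, arXiv:2602.10519.

[S] J.-Y. Shi, *The Kazhdan–Lusztig Cells in Certain Affine Weyl Groups*, Lecture Notes in Math. 1179, Springer, 1986.

[VV] M. Varagnolo, E. Vasserot, *On the decomposition matrices of the quantized Schur algebra*, Duke Math. J. 100 (1999).
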